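\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{\mathsf{Ai}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Soft edge of frozen Hermite ensembles]{The soft edge of frozen
$\beta$-Hermite ensembles via a formula of Mehler type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $\beta\to\infty$, the eigenvalues of a $\beta$-Hermite ensemble have Gaussian
fluctuations around the zeros of the Hermite polynomial $H_N$. Andraus, Hermann,
and Voit, and independently Gorin and Kleptsyn, expressed the limit of the rescaled
variance of the $r$-th largest eigenvalue for $N\to\infty$ as an Airy integral.
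Their proofs rest on the edge asymptotics of dual Hermite polynomials. We give a
short proof in which the covariance matrix $\Sigma_N$ is never diagonalized. Each
diagonal entry of $\exp(-s\Sigma_N^{-1})$ solves a scalar linear differential
equation of first order. This turns each variance into a double integral of
elementary functions, and the limits $N\to\infty$ and $r\to\infty$ follow by
dominated convergence. As by-products, the limiting variances decrease strictly
in $r$, and their agreement with the formula of Dumitriu and Edelman can be
checked directly.
\end{abstract}

\maketitle

\section{Introduction}

The Bessel process of type $A_{N-1}$ with multiplicity $k>0$, also known as Dyson's
Brownian motion with $\beta=2k$, models $N$ ordered particles on $\R$ with
logarithmic repulsion. If it starts in the origin, then its distribution at a fixed
time is a scaled $\beta$-Hermite ensemble. For $k\to\infty$ the scaled particles
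freeze at the zeros $z_{1,N}<\ldots<z_{N,N}$ of the Hermite polynomial $H_N$ for the
weight $e^{-x^2}$, and the fluctuations obey a weak limit theorem (WLT) with a
centered Gaussian limit. Dumitriu and Edelman \cite{DE} found the covariance matrix
$\Sigma_N=(\sigma^N_{i,j})$ from their tridiagonal model, and Voit \cite{V} found
its inverse from the density.

This paper concerns the largest particles for $N\to\infty$. Let
$0>a_1>a_2>\ldots$ be the zeros of the Airy function $\Ai$; they are simple and tend
to $-\infty$. For fixed $r$, the classical Plancherel--Rotach formula for the zeros
states that
\[
z_{N-r+1,N}=(2N+1)^{1/2}+2^{-1/3}a_r(2N+1)^{-1/6}+O(N^{-5/6});
\]
see Section 18.16(v) of \cite{NIST}. In particular,
\begin{equation}\label{PR}
\frac{z_{N-r+1,N}}{\sqrt{2N}}=1-\frac{|a_r|}{2N^{2/3}}+O(N^{-1})\qquad(N\to\infty).
\end{equation}
The fluctuations around these points are described by the following result of
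Andraus, Hermann, and Voit (Theorem 1.1 of \cite{AHV}).

\begin{theorem}\label{main}
Fix $r\in\mathbb N$ and $t>0$. For $N\ge r$, let
$X^N_{t,k}=(X^N_{t,k,1},\ldots,X^N_{t,k,N})$ be the position at time $t$ of the
Bessel process of type $A_{N-1}$ started in $0$. Then, with limits in distribution,
\begin{equation}\label{main-limit}
\lim_{N\to\infty}\left(\lim_{k\to\infty}N^{1/6}\sqrt{2k}
\left(\frac{X^N_{t,k,N-r+1}}{\sqrt{2kt}}-z_{N-r+1,N}\right)\right)=G_r,
\end{equation}
where $G_r$ is a centered Gaussian random variable with variance
\begin{equation}\label{main-variance}
\sigma^2_{max,r}=\int_0^\infty\frac{\Ai(x+a_r)^2}{\Ai'(a_r)^2\,x}\,dx.
\end{equation}
The sequence $(\sigma^2_{max,r})_{r\ge1}$ is strictly decreasing with limit $0$.
\end{theorem}

Numerical evaluation of \eqref{main-variance} gives $0.834\ldots$, $0.582\ldots$,
$0.472\ldots$, $0.407\ldots$ for $r=1,2,3,4$; we quote these values from \cite{AHV}.
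The monotonicity is a small addition to the theorem; in \cite{AHV} it is only
observed for the first few $r$.

Formula \eqref{main-variance} was found independently by Gorin and Kleptsyn
\cite{GK}. The proofs in \cite{AHV} and \cite{GK} both have three stages. First, a
diagonalization expresses $\Sigma_N$ through the dual, or associated, Hermite
polynomials; in \cite{AHV} this builds on \cite{AV}. Second, these polynomials are
shown to converge to the Airy function at the edge. For this, \cite{AHV} converts
their recurrence into an integral equation with error terms and applies Gronwall's
lemma, while \cite{GK} also gives a proof by steepest descent. Third, one passes
from a sum with a singular weight to the integral \eqref{main-variance}. The decay
for $r\to\infty$ is derived in \cite{AHV} separately from the oscillatory
asymptotics of $\Ai$. Later, Touzo, Le Doussal, and Schehr \cite{TLS} recovered the
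limit in the physics literature, from the eigenvectors of $\Sigma_N^{-1}$ as well as
from the stochastic Airy operator. The earlier papers \cite{DE, EPS} lead to a
different expression for the variance, with an integral of $\Ai^4$.

Our proof has none of these three stages. It rests on the exact formula
\begin{equation}\label{exact}
\sigma^N_{i,i}=\int_0^\infty\!\!\int_0^s
\frac{e^{V(u)-V(s)}}{2\sqrt{\sinh u\,\sinh s}}\,du\,ds,\qquad
V(s)=\Bigl(N+\frac12\Bigr)s-z_{i,N}^2\tanh\frac s2,
\end{equation}
which involves only $N$ and the single zero $z_{i,N}$. The Airy integral has the
parallel form
\begin{equation}\label{exact-airy}
\sigma^2_{max,r}=\int_0^\infty\!\!\int_0^s
\frac{e^{U(u)-U(s)}}{2\sqrt{us}}\,du\,ds,\qquad U(s)=|a_r|s+\frac{s^3}{12}.
\end{equation}
The Taylor expansion of $\tanh$ leads from \eqref{exact} to \eqref{exact-airy}, and
the behavior in $r$ can be read off from \eqref{exact-airy}. Apart from textbook
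properties of $H_N$ and $\Ai$, we use only two facts without proof: the density of
$X^N_{t,k}$ and the formula \eqref{PR}. Both are quoted in \cite{AHV} as well.

Several of our tools are known. The matrix identities in Lemma \ref{relations}
belong to the theory of the Calogero--Moser system at equilibrium; see
\cite{C, ABCOP}, and \cite{FV} for a recent account. We use them in the way in which
the ladder operators of the harmonic oscillator are used to derive Mehler's formula.
The matrices $e^s\exp(-s\Sigma_N^{-1})$ are the transition matrices of a random walk
on the zeros of $H_N$, and the idea of describing the fluctuations by such walks
appears in \cite{GK}. We have not found the differential equation \eqref{ode} for
the diagonal entries, or the formula \eqref{exact}, in the literature. On the other
hand, \cite{AHV} and \cite{GK} contain further results which we do not reprove, such
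as the asymptotics of the dual polynomials themselves, the Laguerre case, and joint
limits for several particles and times.

Section 2 contains a short proof of the WLT for fixed $N$. In Section 3 we derive
\eqref{exact}, and in Section 4 we complete the proof of Theorem \ref{main}.
Section 5, which is not needed for this proof, gives the precise decay of
$\sigma^2_{max,r}$ and the comparison with \cite{DE}.

\section{The WLT for $\beta\to\infty$ and fixed $N$}

In this section and the next we fix $N\ge2$ and write $z_i:=z_{i,N}$ and
$z:=(z_1,\ldots,z_N)$. Since $H_N''(z_i)/H_N'(z_i)=2\sum_{j\ne i}(z_i-z_j)^{-1}$,
the differential equation $H_N''=2xH_N'-2NH_N$ gives the relations of Stieltjes,
\begin{equation}\label{stieltjes}
z_i=\sum_{j\ne i}\frac1{z_i-z_j}\qquad(i=1,\ldots,N).
\end{equation}
For $y\in\R^N$ and $i<j$ put $d_{i,j}(y):=(y_j-y_i)/(z_j-z_i)$. We define the
symmetric matrix $S$ by
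\[
y^TSy=\|y\|^2+\sum_{i<j}d_{i,j}(y)^2.
\]
All eigenvalues of $S$ are at least $1$, and with $\one:=(1,\ldots,1)^T$ we have
\begin{equation}\label{S}
S_{i,j}=-\frac1{(z_i-z_j)^2}\quad(i\ne j),\qquad S\one=\one.
\end{equation}

For the start in $0$, the density of $X^N_{t,k}/\sqrt t$ is a constant multiple of
\begin{equation}\label{density}
e^{-\|x\|^2/2}\prod_{i<j}(x_j-x_i)_+^{2k}\qquad(x\in\R^N),
\end{equation}
where $v_+:=\max(v,0)$; see \cite{R} or Section 2 of \cite{AHV}. The following WLT
is due to \cite{DE} and, in this form, to \cite{V}. As in \cite{V}, we use Laplace's
method.

\begin{proposition}\label{wlt}
For $k\to\infty$, the vector $Y_k:=X^N_{t,k}/\sqrt t-\sqrt{2k}\,z$ tends in
distribution to $\mathcal N(0,\Sigma_N)$ with $\Sigma_N=S^{-1}$.
\end{proposition}

\begin{proof}
By \eqref{stieltjes}, $\langle z,y\rangle=\sum_{i<j}d_{i,j}(y)$. Substituting
$x=\sqrt{2k}\,z+y$ in \eqref{density}, we thus see that the density of $Y_k$ is a
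constant multiple of
\[
g_k(y):=e^{-\|y\|^2/2}\prod_{i<j}
\left[\Bigl(1+\frac{d_{i,j}(y)}{\sqrt{2k}}\Bigr)_+
e^{-d_{i,j}(y)/\sqrt{2k}}\right]^{2k}.
\]
Each factor of the product lies in $[0,1]$ and tends to $e^{-d_{i,j}(y)^2/2}$. By
dominated convergence, $g_k$ tends to $e^{-y^TSy/2}$ in $L^1(\R^N)$, and so the
normalized densities converge in $L^1(\R^N)$ too.
\end{proof}

\section{Commutator relations and the variances}

We now fix an index $i$ and put $\varphi(s):=(e^{-sS})_{i,i}>0$. As $S$ is positive
definite,
\begin{equation}\label{green}
\sigma^N_{i,i}=(S^{-1})_{i,i}=\int_0^\infty\varphi(s)\,ds.
\end{equation}
The next theorem therefore yields \eqref{exact}. It also provides the majorant for
the limit $N\to\infty$.

\begin{theorem}\label{mehler}
The function $V(s)=(N+\frac12)s-z_i^2\tanh\frac s2$ is increasing, and for $s>0$,
\begin{equation}\label{phi}
\varphi(s)=\int_0^s\frac{e^{V(u)-V(s)}}{2\sqrt{\sinh u\,\sinh s}}\,du
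\qquad\text{and}\qquad \varphi(s)\le\frac6{3+Ns^3}.
\end{equation}
\end{theorem}

The proof needs one lemma. Let $I$ be the identity matrix, $J:=\one\one^T$, and
$Z:=\operatorname{diag}(z_1,\ldots,z_N)$. Let $A$ be the antisymmetric matrix with
$A_{j,l}=(z_j-z_l)^{-1}$ for $j\ne l$. Then \eqref{stieltjes} reads $A\one=Z\one$.

\begin{lemma}\label{relations}
We have
\begin{equation}\label{square}
2S=A^2-Z^2-J+(2N+1)I
\end{equation}
and
\begin{equation}\label{comm}
[Z,A]=J-I,\qquad [S,Z]=A,\qquad [S,A]=Z.
\end{equation}
\end{lemma}

\begin{proof}
The first two commutators follow from $[Z,M]_{j,l}=(z_j-z_l)M_{j,l}$, which holds
for every matrix $M$. For $j\ne l$, partial fractions and \eqref{stieltjes} give
\[
(A^2)_{j,l}=\frac1{z_j-z_l}\sum_{m\ne j,l}
\Bigl(\frac1{z_j-z_m}-\frac1{z_l-z_m}\Bigr)=1-\frac2{(z_j-z_l)^2}.
\]
By \eqref{S}, this proves \eqref{square} off the diagonal. Moreover,
\[
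(A^2-Z^2)\one=(AZ-ZA)\one=(1-N)\one,
\]
so both sides of \eqref{square} have all row sums equal to $2$. Hence the diagonals
agree as well. Finally, $AJ=ZJ$ and, by transposition, $JA=-JZ$. Thus
\eqref{square} implies
\[
2[S,A]=-[Z^2,A]-[J,A]=-Z(J-I)-(J-I)Z+JZ+ZJ=2Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mehler}]
Let $E:=e^{-sS}$ and $\tau:=\tanh\frac s2=(\cosh s-1)/\sinh s$. By \eqref{comm} we
have $S(Z\pm A)=(Z\pm A)(S\pm I)$, and hence $E(Z\pm A)=e^{\mp s}(Z\pm A)E$. Adding
these two equations gives
\begin{equation}\label{ladder}
\sinh s\cdot AE=\cosh s\cdot ZE-EZ.
\end{equation}
The $(i,i)$-entry of \eqref{ladder} shows that $(AE)_{i,i}=z_i\tau\varphi$. Next we
multiply \eqref{ladder} by $A$ from the left and use $AZ=ZA+I-J$ and $JE=e^{-s}J$.
The $(i,i)$-entry now gives
\[
(A^2E)_{i,i}=z_i\tau\,(AE)_{i,i}+(\varphi-e^{-s})\coth s
=z_i^2\tau^2\varphi+(\varphi-e^{-s})\coth s.
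\]
Therefore, by \eqref{square},
\[
-2\varphi'=2(SE)_{i,i}
=\bigl(\coth s+2N+1-z_i^2(1-\tau^2)\bigr)\varphi-e^{-s}(1+\coth s).
\]
Since $2V'=2N+1-z_i^2(1-\tau^2)$, this is the differential equation
\begin{equation}\label{ode}
2\varphi'+(\coth s+2V')\,\varphi=\frac1{\sinh s}.
\end{equation}
Equivalently, $(\sqrt{\sinh s}\,e^{V}\varphi)'=e^{V}/(2\sqrt{\sinh s})$. The function
$\sqrt{\sinh s}\,e^{V}\varphi$ vanishes at $s=0$, so integration yields the formula
in \eqref{phi}.

As $(A^2)_{i,i}\le0<S_{i,i}$, the diagonal of \eqref{square} shows that $z_i^2<2N$.
Together with $2\tau\le s$, this gives
\[
2V'(s)\sinh s=(2N+1)\sinh s-2z_i^2\tau\ge2N(\sinh s-s)\ge Ns^3/3.
\]
In particular, $V$ is increasing. For $\lambda\ge1$ we have
$2\lambda\sinh s\le2\sinh(\lambda s)\le e^{\lambda s}$. Hence all eigenvalues of the
symmetric matrix $2\sinh s\cdot SE$ are at most $1$, and so is its diagonal entry
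$-2\varphi'(s)\sinh s$. Multiplying \eqref{ode} by $\sinh s$, we conclude that
$(1+Ns^3/3)\varphi(s)\le2$.
\end{proof}

\section{Limit results at the soft edge for $N\to\infty$}

We fix $r$ and put
\[
w(x):=\frac{\Ai(x+a_r)^2}{\Ai'(a_r)^2},\qquad
\Phi(s):=\int_0^\infty e^{-sx}w(x)\,dx.
\]
The function $w$ has a double zero at $0$, and $w$ and its derivatives decay faster
than exponentially at $+\infty$. By Tonelli's theorem, the integral
\eqref{main-variance} satisfies
\begin{equation}\label{tonelli}
\sigma^2_{max,r}=\int_0^\infty\frac{w(x)}x\,dx=\int_0^\infty\Phi(s)\,ds<\infty.
\end{equation}
Hence \eqref{exact-airy} is a consequence of the following analogue of
Theorem \ref{mehler}.

\begin{lemma}\label{laplace}
With $U(s)=|a_r|s+s^3/12$, we have
\[
\Phi(s)=\int_0^s\frac{e^{U(u)-U(s)}}{2\sqrt{us}}\,du\qquad(s>0).
\]
\end{lemma}

\begin{proof}
From $\Ai''(x)=x\Ai(x)$ we obtain the classical third order equation
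\[
w'''=4(x+a_r)w'+2w,\qquad w(0)=w'(0)=0,\quad w''(0)=2.
\]
Its Laplace transform is $s^3\Phi-2=-4(s\Phi)'+4a_rs\Phi+2\Phi$, that is,
\begin{equation}\label{ode-airy}
4s\Phi'+(2-4a_rs+s^3)\Phi=2.
\end{equation}
Equivalently, $(\sqrt s\,e^U\Phi)'=e^U/(2\sqrt s)$. As $\Phi$ is bounded on
$[0,\infty[$, the claim follows by integration from $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h:=N^{-1/3}$, and let $\varphi_N$ and $V_N$ be the functions of Section 3 for
$i=N-r+1$. By Proposition \ref{wlt} and \eqref{green}, the inner limit in
\eqref{main-limit} is a centered Gaussian random variable with variance
\begin{equation}\label{scaled}
N^{1/3}\sigma^N_{i,i}=\int_0^\infty\varphi_N(hs)\,ds.
\end{equation}
For \eqref{main-limit} it suffices to show that this tends to $\sigma^2_{max,r}$.

Formula \eqref{PR} gives $z_{i,N}^2=2N-2|a_r|N^{1/3}+O(1)$. Since
$\tanh x=x-x^3/3+O(x^5)$, we obtain for fixed $s>0$ and $N\to\infty$ that
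\[
V_N(hs)=\frac{2N+1-z_{i,N}^2}{2}\,hs+\frac{z_{i,N}^2}{24N}\,s^3+O(h^2)
\longrightarrow U(s).
\]
Consequently, by Theorem \ref{mehler} and Lemma \ref{laplace},
\[
\varphi_N(hs)=\int_0^s\frac{h\,e^{V_N(hu)-V_N(hs)}}{2\sqrt{\sinh(hu)\sinh(hs)}}\,du
\longrightarrow\int_0^s\frac{e^{U(u)-U(s)}}{2\sqrt{us}}\,du=\Phi(s).
\]
Here dominated convergence applies because $V_N$ is increasing, so that the integrand
is at most $1/(2\sqrt{us})$. Moreover, $0<\varphi_N(hs)\le6/(3+s^3)$ by \eqref{phi}.
By dominated convergence again, \eqref{scaled} tends to
$\int_0^\infty\Phi(s)\,ds=\sigma^2_{max,r}$.

Finally, the integrand in \eqref{exact-airy} depends on $r$ only through the factor
$e^{-|a_r|(s-u)}$, which decreases strictly to $0$ as $r\to\infty$ whenever $u<s$.
The integral is finite for $r=1$ by \eqref{tonelli}. Hence $\sigma^2_{max,r}$
decreases strictly to $0$.
\end{proof}

\section{Further results on the limiting variances}

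In Section 5 of \cite{AHV} it is shown that $\sigma^2_{max,r}=O(r^{-1/3}\log r)$. As
$|a_r|\sim(3\pi r/2)^{2/3}$, the next result shows that the true order is
$r^{-2/3}\log r$. We write $K_0$ for the modified Bessel function of the second kind
and $\gamma$ for Euler's constant.

\begin{corollary}
For all $r\in\mathbb N$,
\[
\sigma^2_{max,r}=\frac14\int_0^\infty e^{-|a_r|x-5x^3/96}K_0(x^3/32)\,dx,
\]
and for $r\to\infty$,
\[
\sigma^2_{max,r}=\frac{3\log(4|a_r|)+2\gamma}{4|a_r|}
+O\Bigl(\frac{\log|a_r|}{|a_r|^4}\Bigr).
\]
\end{corollary}

\begin{proof}
In \eqref{exact-airy} we substitute $u=x\sinh^2\theta$ and $s=x\cosh^2\theta$ with
$x,\theta>0$. Then
\[
\frac{du\,ds}{2\sqrt{us}}=dx\,d\theta,\qquad s-u=x,\qquad
s^3-u^3=\frac{x^3}{8}\,(5+3\cosh4\theta),
\]
and the first formula follows from $K_0(y)=\int_0^\infty e^{-y\cosh\theta}d\theta$.
The series expansion of $K_0$ at $0$ (Section 10.31 of \cite{NIST}) and the
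boundedness of $K_0$ at $\infty$ give
\[
e^{-5x^3/96}K_0(x^3/32)=3\log(4/x)-\gamma+O\bigl(x^3(1+|\log x|)\bigr)
\]
uniformly for $x>0$. It remains to use
$\int_0^\infty e^{-bx}\log x\,dx=-(\gamma+\log b)/b$ with $b=|a_r|$.
\end{proof}

The approach of \cite{DE, EPS} leads to the value $2\int_0^\infty w(x)^2dx$ for the
limiting variance. Its equality with \eqref{main-variance} is inferred in \cite{AHV}
by comparing the two limit computations, and the lack of an analytic verification is
pointed out there. Equation \eqref{ode-airy} provides one.

\begin{corollary}
For all $r\in\mathbb N$,
\[
2\int_0^\infty\frac{\Ai(x+a_r)^4}{\Ai'(a_r)^4}\,dx
=\int_0^\infty\frac{\Ai(x+a_r)^2}{\Ai'(a_r)^2\,x}\,dx.
\]
\end{corollary}

\begin{proof}
The function $\Phi$ is entire, so \eqref{ode-airy} holds on $\mathbb C$. For
$F(\xi):=\Phi(\mathrm i\xi)$ with $\xi\in\R$, it reads
\[
4\xi F'+\bigl(2-\mathrm i(4a_r\xi+\xi^3)\bigr)F=2.
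\]
Multiplying by $\overline F$ and taking real parts, we get
$(\xi|F|^2)'=\operatorname{Re}F=\int_0^\infty w(x)\cos(\xi x)\,dx$. Hence
\[
|F(\xi)|^2=\int_0^\infty\frac{w(x)}{x}\,\frac{\sin(\xi x)}{\xi}\,dx\qquad(\xi>0).
\]
We integrate over $0<\xi<R$ and let $R\to\infty$. As $|F|$ is even, the left side
tends to $\pi\int_0^\infty w(x)^2dx$ by Plancherel's theorem. The integrals
$\int_0^R\xi^{-1}\sin(\xi x)\,d\xi$ are uniformly bounded and tend to $\pi/2$ for
$x>0$, so the right side tends to $\frac\pi2\int_0^\infty x^{-1}w(x)\,dx$.
\end{proof}

\end{document}
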